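\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathtt{E}}
\newcommand{\HH}{\mathtt{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\nr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Yield stress and the regularity of planar flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
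\subjclass[2020]{35B65, 35Q35, 76A05}
\keywords{Regularity, Bingham fluids, No-slip condition, Convex duality}

\begin{document}

\begin{abstract}
We prove that the strain rate of a two-dimensional Bingham fluid is continuous at all positive times, across the yield surface and up to a no-slip wall, for arbitrary initial data of finite energy. The proof rests on the convex duality between strain rate and stress, and admits viscous potentials of any growth $p\ge2$. When the yield stress vanishes it gives H\"older continuous velocity gradients up to the wall, a result previously known for $p<4$.
\end{abstract}

\maketitle

\section{Introduction}

Within the variational theory of viscoplastic fluids developed by Duvaut \& Lions \cite{DL}, we study the regularity of solutions to
\begin{equation}\label{pde}
\begin{cases}
\ \partial_tu+(u\cdot\nabla)u-\dv S+\nabla\pi=f,\quad \dv u=0&\text{in }\Omega\times(0,T),\\
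\ S\in\partial F(Du)&\text{in }\Omega\times(0,T),\\
\ u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(0)=u_0.
\end{cases}
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, the strain rate $Du$ is the symmetric part of $\nabla u$, and the dissipation potential
\begin{equation}\label{pot}
F(z)=G(z)+\tau|z|
\end{equation}
is the sum of a viscous part $G$, with growth $p\ge2$, and a plastic part with yield stress $\tau\ge0$. The main example is the Bingham fluid $G(z)=\nu|z|^2$, for which
\begin{equation}\label{bing}
S=2\nu Du+\tau\frac{Du}{|Du|}\quad\text{where }Du\ne0,\qquad\quad |S|\le\tau\quad\text{where }Du=0.
\end{equation}
This law is nonuniformly elliptic. The ratio between the two eigenvalues of $F''(z)$ equals $|F'(z)|/(|F'(z)|-\tau)$, so it blows up as the stress approaches the yield limit. Writing $H$ and $V_m$ for the closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2$ and $W^{1,m}$, we use the following notion of solution.

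\begin{definition}
A field $u\in C([0,T];H)\cap L^p(0,T;V_p)$ is a weak solution of \eqref{pde} if $u(0)=u_0$ and there is $S\in L^{p'}(\Omega\times(0,T))$, with $S\in\partial F(Du)$ almost everywhere, such that the momentum equation holds against all solenoidal test fields of class $C_c^\infty(\Omega\times(0,T))$.
\end{definition}

Existence and uniqueness in the plane are classical, see \cite{DL} for the Bingham fluid and \cite{La,Li} for $\tau=0$. The model \eqref{bing} describes a medium divided into a yielded region $\{Du\ne0\}$ and rigid zones. For a weak solution, however, these sets are only measurable. The basic regularity question is whether $Du$ is continuous, so that the yielded region is open and the strain rate tends to zero at the yield surface.

For steady planar Bingham flows, interior continuity of the strain rate is due to Fuchs \& Seregin \cite{FS1,FS2}. For the evolution problem, Sobolev estimates and the long time behavior were studied by Ladyzhenskaya \& Seregin \cite{LS}, see also \cite[Chapter 3]{FS2}. More recently, Tsubouchi \cite{Ts} proved gradient continuity for the parabolic $(1,p)$-Laplace system. That system has no pressure and depends on the modulus of the full gradient, a structure that \eqref{pde} does not share. To our knowledge, continuity of $Du$ has remained open for unsteady Bingham flows, and at the wall it has remained open even for steady ones.

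The no-slip condition is a serious obstacle also when $\tau=0$. For nondegenerate viscosities, Kaplick\'y \& M\'alek \& Star\'a obtained H\"older continuous velocity gradients for steady flows \cite{KMS1}, and for unsteady periodic shear thinning flows with $p>4/3$ \cite{KMS2}. Interior Campanato estimates are due to Diening \& Kaplick\'y \& Schwarzacher \cite{DKS}, and perfect slip conditions are treated in \cite{MS,MT}. For the no-slip problem \eqref{pde}, the best result we know of is that of Kaplick\'y \cite{Ka}, who proved H\"older continuity of $\nabla u$ up to the boundary when
\begin{equation}\label{kap}
\tau=0\qquad\text{and}\qquad 2\le p<4.
\end{equation}
Our main result requires neither $\tau=0$ nor an upper bound on $p$.

\begin{theorem}\label{t1}
Let $2\le p<\infty$ and $\tau\ge0$, assume \eqref{assg}--\eqref{data}, and let $u$ be the weak solution of \eqref{pde}. Then
\[
Du\in C\big(\overline\Omega\times(0,T]\big).
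\]
In particular, the yielded region $\{Du\ne0\}$ is relatively open in $\overline\Omega\times(0,T]$. In this region, wall points included, $\nabla u$ and $S$ are locally H\"older continuous.
\end{theorem}

The assumptions are listed in Section \ref{sa}. They cover the Bingham fluid, as well as the Ladyzhenskaya and shear thickening Carreau laws with or without a yield stress. In the latter case there is no exceptional set, and for these laws the restriction $p<4$ in \eqref{kap} disappears.

\begin{theorem}\label{t2}
Let $2\le p<\infty$ and $\tau=0$, and assume \eqref{assg}--\eqref{data}. Then the gradient of the weak solution of \eqref{pde} is H\"older continuous on $\overline\Omega\times[\delta,T]$ for every $\delta\in(0,T)$.
\end{theorem}

Theorem \ref{t1} also carries the result of Fuchs \& Seregin up to the boundary.

\begin{corollary}\label{cor}
Let $2\le p<\infty$ and $\tau\ge0$, and assume \eqref{assg}. If $u\in V_p$ is a weak solution of the steady version of \eqref{pde} with $f\in L^4(\Omega)$, then $Du\in C(\overline\Omega)$.
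\end{corollary}

Plane Poiseuille flow shows that the strain rate of a Bingham fluid need not be differentiable at the yield surface. We do not obtain an explicit modulus of continuity there, nor do we claim continuity of the vorticity at such points. The shear thinning range $p<2$ is not treated.

\subsection{Techniques}
Our starting point is an idea of De Filippis \& Koch \& Kristensen \cite{DKK}. For minimizers of nonuniformly elliptic integrals, they quantify the strict convexity of both $F$ and its Fenchel conjugate $F^*$. The monotonicity pairing then controls increments of the gradient and of the stress at once \cite[Corollary 3.4]{DKK}. In the plane, they compare the integral of this pairing over a disc with its derivative in the radius \cite[Section 5.1]{DKK}. For the Bingham fluid $F^*(\xi)=(|\xi|-\tau)_+^2/(4\nu)$ is not strictly convex, so $F$ is not of Legendre type and their hypotheses fail. We use two weaker forms of Legendreness instead.

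The first is one-sided. If either $F$ or $F^*$ is strongly convex, a radial inequality for the pairing gives a Liouville theorem for steady flows with bounded strain rate, in the plane and in the half-plane. Both alternatives are needed. The primal one applies near the yield surface, where the viscosity is infinite. The dual one applies to the degenerate laws that arise from \eqref{pot} at very large strain rates. As a result, bounded strain rates have small mean oscillation at all small scales.

The second is two-sided, but is required only near one matrix $A\ne0$. It leads to an excess decay estimate, which we prove by blow-up in the tradition of Giusti \& Miranda \cite{GM}. The difficulty is the pressure. Even the linear Stokes system has local solutions with unbounded gradient at a no-slip wall \cite{Kang}, and local estimates require some time integrability of the pressure \cite{Se}. We therefore put into the excess the $L^3_tL^2_x$-norm of the time derivative of the stream function. The dual half of the Legendre inequality makes the blown up stresses converge strongly, and a boundary layer estimate, Lemma \ref{press}, turns this into decay of the new term.

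We combine these two results by following the averages of $Du$ as the scale decreases: once they reach a given nonzero size, they can hardly move any further. Threshold arguments of this kind go back to Chipot \& Evans \cite{CE} for gradient bounds, and appear in \cite{CF,Ts} for gradient continuity. The use of the steady problem on time slices follows Ne\v{c}as \& \v{S}ver\'ak \cite{NS}.

\subsubsection*{Outline of the paper}
Section \ref{pre} fixes notation and assumptions, and states the known estimates that we use. Section \ref{dual} contains the duality arguments and the Liouville theorem. In Section \ref{exc} we prove smallness and decay of the excess. The main results are proved in Section \ref{main}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
The letter $c$ stands for a positive constant that may change from line to line. We write $\Sy$ for the space of symmetric trace-free $2\times2$ matrices, $\langle\cdot,\cdot\rangle$ for its scalar product, $(v)_E$ for the average of $v$ over $E$, and $\dot v=\partial_tv$. In the symbol $L^sL^m$ the first exponent refers to time. For $y_0=(x_0,t_0)$ we set
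\[
\Omega_r(x_0):=\Omega\cap B_r(x_0),\qquad I_r(t_0):=(t_0-r^2,t_0),\qquad Q_r(y_0):=\Omega_r(x_0)\times I_r(t_0),
\]
and we drop the centers when they are clear. For other sets $U\subset\R^2$ we write $U_r:=U\cap B_r(0)$. H\"older exponents in space-time refer to the parabolic distance. The symbol $\Hh$ denotes either $\R^2$ or the half-plane $\{x_2>0\}$.

At a point of $\partial\Omega$ we use the \emph{wall frame}, in which that point is the origin and $\Omega$ is locally the set $\{x_2>b(x_1)\}$, with $b(0)=b'(0)=0$. We fix $r_\Omega\in(0,1)$ so small that at all boundary points this description is valid in $B_{4r_\Omega}$, with $|b'|\le1/100$. A matrix $A\in\Sy$ is a \emph{wall shear} at that point if $A_{11}=0$ in the wall frame.

With $\nabla^\perp=(-\partial_2,\partial_1)$ we put $\D\psi:=D\nabla^\perp\psi$, that is,
\[
(\D\psi)_{11}=-\partial_{12}\psi,\qquad 2(\D\psi)_{12}=\partial_{11}\psi-\partial_{22}\psi.
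\]
The kernel of $\D$ is $\K:=\operatorname{span}\{1,x_1,x_2,|x|^2\}$. Fields $u\in H$ are extended by zero. Then $u=\nabla^\perp\psi$ on $\R^2$ for a unique compactly supported stream function $\psi$, which is constant on each component of $\R^2\setminus\overline\Omega$.

\subsection{Structural assumptions}\label{sa}
The function $G\in C^2(\Sy)$ depends only on $|z|$, vanishes at the origin, is of class $C^3$ for $|z|\ge1$, and satisfies
\begin{equation}\label{assg}
\begin{cases}
\ L^{-1}(1+|z|)^{p-2}\le G''(z)\le L(1+|z|)^{p-2}&\text{for all }z\in\Sy,\\
\ |G'''(z)|\le L|z|^{p-3}&\text{for }|z|\ge1,
\end{cases}
\end{equation}
with some $L\ge1$. Bounds on Hessians are meant in the sense of quadratic forms. The data satisfy
\begin{equation}\label{data}
u_0\in H,\qquad f\in W^{1,2}(0,T;L^2(\Omega))\cap L^\infty(0,T;L^4(\Omega)).
\end{equation}

We shall need truncations of $G$ with quadratic growth. Take a smooth $\vartheta$ equal to one on $[0,2]$ and to zero on $[3,\infty)$, and a smooth convex $\Theta$ with $\Theta=0$ on $[0,1]$ and $\Theta''=1$ on $[3/2,\infty)$. For real $k\ge1$ let
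\[
G_k(z):=\vartheta(|z|/k)G(z)+c_1k^p\,\Theta(|z|/k).
\]
The Hessian of the first term is bounded by $ck^{p-2}$. That of the second is nonnegative, and at least $c_1k^{p-2}/4$ for $|z|\ge2k$. Hence, for a large $c_1\equiv c_1(L,p)$ and with $\omega_k(z):=(1+\min\{|z|,k\})^{p-2}$,
\begin{equation}\label{trunc}
\begin{cases}
\ G_k=G\ \text{ on }\{|z|\le k\},\qquad c^{-1}\omega_k\le G_k''\le c\,\omega_k\ \text{ on }\Sy,\\
\ |G_k'''(z)|\le c\,\omega_k(z)/|z|\ \text{ for }|z|\ge1,
\end{cases}
\end{equation}
where $c\equiv c(L,p)$. In particular, each $G_k''$ is uniformly continuous.

\subsection{Tools for Stokes systems}
Korn's second inequality and the usual compactness argument give the following statement.

\begin{lemma}\label{korn}
Let $O\subset\R^2$ be a ball or an annulus. If $\chi\in W^{2,2}(O)$ is orthogonal to $\K$ in $L^2(O)$, or vanishes on a given ball contained in $O$, then $\nr{\chi}_{W^{2,2}(O)}\le c\nr{\D\chi}_{L^2(O)}$.
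\end{lemma}

By the inequalities of H\"older and Ladyzhenskaya, for $v\in V_2$ and any ball $B_\rho$,
\begin{equation}\label{lady}
\nr{v}^2_{L^2(B_\rho)}\le c\rho\nr{v}_{L^4}^2\le c\rho\nr{v}_{L^2}\nr{\nabla v}_{L^2}.
\end{equation}
Next is the classical difference quotient estimate for uniformly elliptic laws, see \cite{KMS1,MNR}.

\begin{proposition}\label{h2}
Let $F\in C^2(\Sy)$ depend only on $|z|$ and satisfy $\Lambda^{-1}\le F''\le\Lambda$. If $u\in V_2$ is a weak solution of $-\dv F'(Du)+\nabla\pi=g$ with $g\in L^2(\Omega)$, then $\nr{u}_{W^{2,2}(\Omega)}\le c(\Lambda,\Omega)\nr{g}_{L^2(\Omega)}$.
\end{proposition}

We also use maximal regularity for the linear generalized Stokes system, due to Solonnikov \cite{So} and Bothe \& Pr\"uss \cite{BP}. For different exponents in time and space see \cite[Chapter 7]{PS}.

\begin{proposition}\label{maxreg}
Let $O\subset\R^2$ be a smooth bounded domain, $\Aa$ a symmetric linear map of $\Sy$ with $\Lambda^{-1}\le\Aa\le\Lambda$, and $2\le m<\infty$. For $g\in L^3(-1,0;L^m(O))$, the weak solution of
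\[
\dot v-\dv(\Aa Dv)+\nabla\pi=g,\qquad\dv v=0\qquad\text{in }O\times(-1,0),
\]
with zero initial and boundary values, satisfies
\[
\nr{\dot v}_{L^3L^m}+\nr{v}_{L^3W^{2,m}}\le c(\Lambda,m,O)\nr{g}_{L^3L^m}.
\]
\end{proposition}

\section{Yield stress and convex duality}\label{dual}

In this section and the next, $F\colon\Sy\to\R$ is a general convex function. We begin with a localized form of the inequality in \cite[Corollary 3.4]{DKK}.

\begin{definition}\label{dleg}
Let $\Lambda\ge1$ and let $\varpi$ be a modulus of continuity. We say that $F$ is $(\Lambda,\varpi)$-Legendre at $A\in\Sy$ if, on the ball $\{|z_0-A|<1/\Lambda\}$, the function $F$ is of class $C^2$, its Hessian has modulus of continuity $\varpi$, and
\begin{equation}\label{leg}
\Lambda\langle\xi-F'(z_0),z-z_0\rangle\ge|z-z_0|^2+|\xi-F'(z_0)|^2
\end{equation}
for all $z_0$ in that ball, all $z\in\Sy$ and all $\xi\in\partial F(z)$.
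\end{definition}

Note that $z$ may be a point where $F$ is not differentiable. From \eqref{leg} we get $|\xi-F'(z_0)|\le\Lambda|z-z_0|$ and $\Lambda^{-1}\le F''(z_0)\le\Lambda$.

\begin{lemma}\label{lleg}
Let $F(z)=G_0(z)+\tau_0(\e^2+|z|^2)^{1/2}$, where $\e\ge0$, $0\le\tau_0\le c_0$, and $G_0\in C^2(\Sy)$ satisfies
\[
c_0^{-1}\min\{1,|z|\}^{p-2}\le G_0''(z)\le c_0.
\]
Let $\kappa>0$ and let $G_0''$ have modulus of continuity $\varpi_0$ on $\{|z|\ge\kappa/2\}$. Then $F$ is $(\Lambda,\varpi)$-Legendre at every $A$ with $|A|\ge\kappa$, where $(\Lambda,\varpi)$ depend only on $(c_0,p,\kappa,\varpi_0)$.
\end{lemma}

\begin{proof}
Taking $\Lambda\ge2/\kappa$, we only have to consider $|z_0|\ge\kappa/2$. There the third derivatives of the square root are bounded uniformly in $\e$, which provides $\varpi$. At least one third of any segment starting from $z_0$ lies outside $\{|z|<\kappa/4\}$. Since the square root is convex, it follows that $\langle\xi-F'(z_0),z-z_0\rangle\ge c^{-1}|z-z_0|^2$. On the other hand, applying $\big|a/|a|-a_0/|a_0|\big|\le2|a-a_0|/|a_0|$ to $a=(z,\e)$ and $a_0=(z_0,\e)$, we find
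\[
|\xi-F'(z_0)|\le\big(c_0+2\tau_0/|z_0|\big)|z-z_0|.
\]
This bound is evident in the remaining case $z=0$, $\e=0$. The two estimates imply \eqref{leg}.
\end{proof}

The following standard closure property will be used twice.

\begin{lemma}\label{closure}
Let the convex functions $F_j$ converge locally uniformly to a strictly convex $F$. On a finite measure space, let $Z_j$ and $S_j\in\partial F_j(Z_j)$ converge weakly$^*$ in $L^\infty$ to $Z$ and $S$, and assume that $\int\langle S_j,Z_j-Z\rangle\to0$. Then $Z_j\to Z$ in measure, and $S\in\partial F(Z)$ almost everywhere.
\end{lemma}

\begin{proof}
From $F_j(Z_j)\le F_j(Z)+\langle S_j,Z_j-Z\rangle$ we get $\limsup\int F(Z_j)\le\int F(Z)$. By weak lower semicontinuity along $(Z_j+Z)/2$, the nonnegative functions $F(Z_j)+F(Z)-2F((Z_j+Z)/2)$ tend to zero in $L^1$. Strict convexity gives convergence in measure. We can then pass to the weak limit in $F_j(z)\ge F_j(Z_j)+\langle S_j,z-Z_j\rangle$, for $z$ in a countable dense set.
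\end{proof}

\subsection{A Liouville theorem}
We call $F$ \emph{half Legendre} if it is strictly convex and one of the two inequalities
\begin{align}
|z_1-z_2|^2&\le c\langle\xi_1-\xi_2,z_1-z_2\rangle,\label{primal}\\
|\xi_1-\xi_2|^2&\le c\langle\xi_1-\xi_2,z_1-z_2\rangle\label{dualin}
\end{align}
holds for all $z_i\in\Sy$ and $\xi_i\in\partial F(z_i)$. They express the strong convexity of $F$ and of $F^*$, respectively. Recall that \eqref{dualin} holds whenever $F$ is convex with globally Lipschitz gradient.

\begin{proposition}\label{liou}
Let $F$ be half Legendre, and let $\psi\in W^{2,2}_{\rm loc}(\R^2)$ vanish outside $\Hh$. Assume that $Z:=\D\psi$ and $S\in\partial F(Z)$ belong to $L^\infty(\Hh)$, and that
\begin{equation}\label{entire}
\int_\Hh\langle S,\D\phi\rangle\dx=0\qquad\text{for all }\phi\in C_c^\infty(\Hh).
\end{equation}
Then $Z$ is constant in $\Hh$.
\end{proposition}

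\begin{proof}
By density, \eqref{entire} holds for all compactly supported $\phi\in W^{2,2}(\R^2)$ that vanish outside $\Hh$. For $h>0$ put $\Delta_{\pm h}v(x):=\pm h^{-1}(v(x\pm he_1)-v(x))$ and
\[
\HH(R):=\int_{\Hh_R}\langle\Delta_hS,\Delta_hZ\rangle\dx.
\]
The integrand is nonnegative. We claim that, with $c$ independent of $h$ and $R$,
\begin{equation}\label{radial}
\HH(R)^2\le c\big(\HH(2R)-\HH(R)\big)\qquad\text{for all }R\ge h.
\end{equation}
Replacing $\psi$, $S$, $h$ by $R^{-2}\psi(R\,\cdot)$, $S(R\,\cdot)$, $h/R$, we may assume that $h\le R=1$. Let $O:=B_2\setminus\overline{B_1}$ and take a nonnegative $\eta\in C_c^\infty(B_2)$ equal to one near $\overline{B_1}$. Set $\chi:=\Delta_h\psi-P$. Here $P=0$ for the half-plane, while for the plane $P\in\K$ is at our disposal. The commutator $Y:=\D(\eta\chi)-\eta\D\chi$ is supported in $O$ and involves only $\chi$ and $\nabla\chi$. Testing \eqref{entire} with $\Delta_{-h}(\eta\chi)$ gives
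\begin{equation}\label{comm}
\HH(1)\le\Big|\int_\Hh\langle\Delta_hS,Y\rangle\dx\Big|=\Big|\int_\Hh\langle S,\Delta_{-h}Y\rangle\dx\Big|.
\end{equation}

Suppose that \eqref{primal} holds. In the plane, choose $P$ so that $\chi$ is orthogonal to $\K$ in $L^2(O)$. In the half-plane, $\chi$ vanishes on half of $O$. In both cases the last expression in \eqref{comm}, the boundedness of $S$ and Lemma \ref{korn} yield
\[
\HH(1)\le c\nr{\nabla Y}_{L^1}\le c\nr{\chi}_{W^{2,2}(O)}\le c\nr{\Delta_hZ}_{L^2(O)}\le c\big(\HH(2)-\HH(1)\big)^{1/2}.
\]
Suppose instead that \eqref{dualin} holds. By Lemma \ref{korn} and the boundedness of $Z$, there is $P_0\in\K$, equal to zero for the half-plane, with $\nr{\psi-P_0}_{W^{2,2}(B_3)}\le c$. The choice $P:=\Delta_hP_0\in\K$ gives $\nr{Y}_{L^2}\le c$, and the middle expression in \eqref{comm} yields
\[
\HH(1)\le c\nr{\Delta_hS}_{L^2(\Hh\cap O)}\le c\big(\HH(2)-\HH(1)\big)^{1/2}.
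\]
This proves \eqref{radial}.

If $\HH$ were positive somewhere, \eqref{radial} would force $\HH(R)\to\infty$, and then $\HH(2R)\ge8\HH(R)$ for all large $R$. This contradicts the trivial bound $\HH(R)\le ch^{-2}R^2$. Thus $\HH\equiv0$, and by strict convexity $\Delta_hZ=0$ for every $h$. In the plane the same argument applies to the direction $e_2$, and we are done.

In the half-plane, $\Delta_h\psi$ belongs to $\K$ and vanishes for $x_2<0$, so it is zero. Hence $\psi$ and $Z$ depend only on $x_2$, and $Z_{11}=0$. The stress need not be determined by $Z$, so we average it. Let $\bar S$ be a weak$^*$ limit point of $N^{-1}\int_0^NS(\cdot+ae_1)\,\mathrm{d}a$ as $N\to\infty$. Then $\bar S$ depends only on $x_2$, belongs to $\partial F(Z)$, and satisfies \eqref{entire}. Test functions of product form show that $\bar S_{12}$ is affine. Being bounded, it is constant. Therefore $\langle\bar S(x)-\bar S(x'),Z(x)-Z(x')\rangle=0$ for almost all $x,x'\in\Hh$, and $Z$ is constant by strict convexity.
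\end{proof}

\section{Smallness and decay of the excess}\label{exc}

\subsection{Flows and their excess}
Let $I$ be a bounded interval and $M\ge1$. A \emph{flow for $F$ on $I$ with bound $M$} is a field $u\in W^{1,\infty}(I;H)\cap W^{1,2}(I;V_2)$ with the following property. There are $S\in L^\infty(I;L^2(\Omega))$, with $S\in\partial F(Du)$ almost everywhere, and a force $g$, such that for almost every $t\in I$
\begin{equation}\label{flow}
\int_\Omega\dot u\cdot v+\langle S,Dv\rangle\dx=\int_\Omega g\cdot v\dx\quad\text{for all }v\in V_2,\qquad\nr{\dot u}_{L^2}+\nr{g}_{L^4}\le M.
\end{equation}
Let $\psi$ be the stream function of $u$. For $x_0\in\overline\Omega$, $r\le r_\Omega$, $I_r(t_0)\subset I$ and $A\in\Sy$, we define the excess
\begin{align*}
\E(y_0,r,A):={}&r^{-2}\nr{Du-A}_{L^2(Q_r)}+r^{-5/3}\nr{\dot\psi-(\dot\psi)_{B_r}}_{L^3(I_r;L^2(B_r))}\\
&+r^{1/4}(M+|A|),
\end{align*}
where the average of $\dot\psi$ is taken at each fixed time. Clearly,
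\begin{equation}\label{incl}
\E(y,\rho,A)\le(r/\rho)^2\,\E(y_0,r,A)\qquad\text{if }B_\rho(x)\times I_\rho(t)\subset B_r(x_0)\times I_r(t_0).
\end{equation}

The excess can be estimated on a single time slice. Put $\gamma:=\nr{\nabla\dot u}_{L^2(\Omega\times I_r)}$. Then $\nr{Du(t)-Du(t')}_{L^2}\le r\gamma$ for $t,t'\in\overline{I_r}$. Moreover, Poincar\'e's inequality and \eqref{lady} give
\[
\nr{\dot\psi-(\dot\psi)_{B_r}}_{L^2(B_r)}\le cr\big(Mr\nr{\nabla\dot u}_{L^2}\big)^{1/2},
\]
and the average of $r^2\nr{\nabla\dot u}_{L^2}^2$ over $I_r$ is $\gamma^2$. Consequently, for every $t'\in\overline{I_r}$,
\begin{equation}\label{slice}
\E(y_0,r,A)\le r^{-1}\nr{Du(t')-A}_{L^2(\Omega_r)}+\gamma+c(M\gamma)^{1/2}+r^{1/4}(M+|A|).
\end{equation}

\begin{proposition}\label{flat}
Let the convex functions $F_j$ converge locally uniformly to a half Legendre function. Let $y_j=(x_j,t_j)$ with $x_j\in\overline\Omega$, let $r_j\to0$, and let $u_j$ be flows for $F_j$ on $I_{r_j}(t_j)$ with a common bound $M$. Assume that
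\[
\sup_j\nr{Du_j}_{L^\infty(\Omega\times I_{r_j})}<\infty,\qquad\gamma_j:=\nr{\nabla\dot u_j}_{L^2(\Omega\times I_{r_j})}\to0.
\]
Then the excess of $u_j$ satisfies $\E\big(y_j,r_j,(Du_j)_{Q_{r_j}(y_j)}\big)\to0$.
\end{proposition}

\begin{proof}
It is enough to show that every subsequence has a further subsequence with this property. Choose $t_j'\in I_{r_j}(t_j)$ at which \eqref{flow}, the constitutive relation and the bound on $Du_j$ hold, and such that $r_j\nr{\nabla\dot u_j(t_j')}_{L^2}\le\gamma_j$. By \eqref{lady}, for every $R>0$,
\begin{equation}\label{small}
\nr{(g_j-\dot u_j)(t_j')}^2_{L^2(\Omega_{Rr_j}(x_j))}\le cRr_jM^2+cRM\gamma_j\to0.
\end{equation}
If $\dist(x_j,\partial\Omega)/r_j\to\infty$, we take $x_j$ as the origin. Otherwise we may assume that this ratio is bounded, and we use the wall frame at a nearest boundary point; along a subsequence these frames converge. The domains $\Omega/r_j$ converge locally to $\Hh$, which is the plane in the first case and the half-plane in the second.

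Consider the stream function of $u_j(t_j')$, evaluated at $r_jx$ and divided by $r_j^2$. Subtract its $L^2(B_1)$-projection on $\K$ in the first case, and its constant value beyond the wall in the second. Call the result $\psi_j$, put $Z_j:=\D\psi_j$, and let $S_j\in\partial F_j(Z_j)$ be the stress at $(r_jx,t_j')$. Both $Z_j$ and $S_j$ are uniformly bounded. By Lemma \ref{korn} we may assume that $\psi_j\to\psi$ weakly in $W^{2,2}_{\rm loc}(\R^2)$ and strongly in $W^{1,2}_{\rm loc}(\R^2)$, and that $S_j\to S$ weakly$^*$. The function $\psi$ vanishes outside $\Hh$. By \eqref{small} the rescaled right-hand sides tend to zero in $L^2_{\rm loc}(\Hh)$, so $S$ satisfies \eqref{entire}.

Put $Z:=\D\psi$ and let $\eta\in C_c^\infty(\Hh)$ be nonnegative. Testing with $\nabla^\perp(\eta(\psi_j-\psi))$ gives $\int\eta\langle S_j,Z_j-Z\rangle\dx\to0$. Lemma \ref{closure} and Proposition \ref{liou} now show that $Z_j$ converges to a constant $A$, locally in measure in $\Hh$. Since $Z_j$ is bounded, $r_j^{-1}\nr{Du_j(t_j')-A}_{L^2(\Omega_{r_j}(x_j))}\to0$, and \eqref{slice} gives $\E(y_j,r_j,A)\to0$. Replacing $A$ by the average of $Du_j$ does not increase the first term of the excess, and the last term still tends to zero.
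\end{proof}

\subsection{Two linear estimates}
The first lemma is a version, for stream functions, of the local estimate for the Stokes system in \cite{Se}. Balls and intervals are centered at the origin.

\begin{lemma}\label{linear}
Let $\Aa$ be as in Proposition \ref{maxreg}. Let $\psi$ be defined on $B_{3/4}\times I_{3/4}$ and vanish for $x\notin\Hh$. Assume that $\nabla\dot\psi\in L^2L^2$, that $N:=\nr{\psi}_{L^3W^{2,2}}+\nr{\dot\psi}_{L^3L^2}$ is finite, and that for almost every $t$
\begin{equation}\label{lin}
\int\nabla\dot\psi\cdot\nabla\phi+\langle\Aa\D\psi,\D\phi\rangle\dx=0\qquad\text{for all }\phi\in W_0^{2,2}(\Hh_{3/4}).
\end{equation}
Then, on $\Hh_{1/2}\times I_{1/2}$,
\[
\nr{\nabla\dot\psi}_{L^3L^{12}}+\nr{\psi}_{L^3W^{3,12}}+\nr{\nabla\psi}_{L^\infty}+\nr{\nabla^2\psi}_{C^{1/6}}\le c(\Lambda)N.
\]
\end{lemma}

\begin{proof}
Fix a smooth, bounded, simply connected domain $O$ with $\Hh_1\subset O\subset\Hh$. Let $\eta$ be a cut-off function vanishing near the parabolic boundary of $B_{3/4}\times I_{3/4}$. Given $\phi\in W_0^{2,2}(O)$, write the left-hand side of \eqref{lin} for the pair $(\eta\psi,\phi)$, and subtract \eqref{lin} for the pair $(\psi,\eta\phi)$. The terms containing $\dot\psi$ combine into
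\[
\int\nabla(\eta\dot\psi)\cdot\nabla\phi-\nabla\dot\psi\cdot\nabla(\eta\phi)\dx=\int\dot\psi\,(2\nabla\eta\cdot\nabla\phi+\phi\Delta\eta)\dx.
\]
After one integration by parts, the remaining terms contain at most two space derivatives of $\psi$ and one of $\phi$. Terms in which $\phi$ is not differentiated can be rewritten by taking a primitive in $x_1$. Thus the difference has the form $\int g\cdot\nabla^\perp\phi\dx$, where
\[
\nr{g}_{L^3L^m}\le c\big(\nr{\dot\psi}_{L^3L^m}+\nr{\psi}_{L^3W^{2,m}}\big)
\]
and the norms on the right are taken over the support of $\eta$. As $O$ is simply connected, Proposition \ref{maxreg} applies to $\nabla^\perp(\eta\psi)$.

We use it first with $m=2$ and $\eta=1$ on $B_{5/8}\times I_{5/8}$. By Sobolev embedding, this bounds $\dot\psi$ in $L^3L^{12}$ and $\psi$ in $L^3W^{2,12}$ on $\Hh_{5/8}\times I_{5/8}$. A second application, with $m=12$ and a smaller cut-off function, bounds the first two norms in the statement. Finally, let $v=\nabla^\perp\psi$. By the parabolic Poincar\'e inequality, the mean oscillation of $\nabla v$ on a cylinder of radius $\rho$ is at most $c\rho$ times the average of $|\dot v|+|\nabla^2v|$. This is bounded by $cN\rho^{1-2/3-2/12}=cN\rho^{1/6}$, and Campanato's criterion concludes the proof.
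\end{proof}

The second lemma takes the place of a pressure estimate. The equation can only be tested with functions whose gradient vanishes at the wall, so $\nabla w$ has to appear on the right-hand side. What matters is that it does so with the power $1/2$.

\begin{lemma}\label{press}
Let $U=\R^2$, or $U=\{x_2>b(x_1)\}$ with $\nr{b}_{C^3}\le1/100$. Let $w\in W^{1,2}(B_1)$ vanish outside $U$, let $\Sigma,g\in L^2(U_1)$, and suppose that
\[
\int\nabla w\cdot\nabla\phi+\langle\Sigma,\D\phi\rangle\dx=\int g\cdot\nabla^\perp\phi\dx\qquad\text{for all }\phi\in W_0^{2,2}(U_1).
\]
Then for $0<\theta\le1/4$, with an absolute constant $c$ and with $\nr{\cdot}$ the norm of $L^2(U_1)$,
\[
\nr{w-(w)_{B_\theta}}_{L^2(B_\theta)}\le c\theta^2\nr{w}+c\Big(\nr{g}+\nr{\Sigma}+\nr{\Sigma}^{1/2}\nr{\nabla w}^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
Choose a domain $O$ with $U_{1/2}\subset O\subset U_1$ and with absolute $C^3$-bounds. For instance, take the image of a fixed smooth domain under $(x_1,x_2)\mapsto(x_1,x_2+b(x_1))$. In $O$ write $w=w_0+w_1$, with $w_0\in W_0^{1,2}(O)$ and $w_1$ harmonic. Let $\phi\in W_0^{1,2}(O)$ solve $-\Delta\phi=w_0$, and put $N:=\nr{w_0}_{L^2(O)}$. Then
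\[
N^2=\int_O\nabla w\cdot\nabla\phi\dx,\qquad\nr{\phi}_{W^{2,2}(O)}\le cN.
\]
Let $d\le d_0$, where $d_0$ is a small absolute constant, and let $\Gamma$ be the set of points of $O$ within distance $2d$ of $\partial O$. The trace inequality on parallel curves gives $\nr{\nabla\phi}_{L^2(\Gamma)}\le cd^{1/2}N$. Since $\phi=0$ on $\partial O$, also $\nr{\phi}_{L^2(\Gamma)}\le cd^{3/2}N$. Multiply $\phi$ by a cut-off function that vanishes within distance $d$ of $\partial O$ and equals one outside $\Gamma$. The product $\phi_d\in W_0^{2,2}(O)$ satisfies
\[
\nr{\nabla(\phi-\phi_d)}_{L^2(O)}\le cd^{1/2}N,\qquad\nr{\nabla^2\phi_d}_{L^2(O)}\le cd^{-1/2}N.
\]
Testing with $\phi_d$ we obtain
\[
N\le c\big(d^{1/2}\nr{\nabla w}+d^{-1/2}\nr{\Sigma}+\nr{g}\big).
\]
Optimizing over $d\in(0,d_0]$ bounds $N$ by the second term in the statement. The harmonic function $w_1$ vanishes on $\partial U\cap B_{1/2}$. Hence its extension by zero is Lipschitz in $B_{1/4}$, with constant at most $c\nr{w_1}_{L^2(O)}\le c(\nr{w}+N)$. The claim follows.
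\end{proof}

\subsection{Decay of the excess}
We call a triple $(y_0,r,A)$ \emph{admissible} if either $B_r(x_0)\subset\Omega$, or $x_0\in\partial\Omega$ and $A$ is a wall shear at $x_0$.

\begin{lemma}\label{decay}
Given $\Lambda\ge1$ there is $c_*\equiv c_*(\Lambda)$ such that, for every modulus $\varpi$ and every $\theta\in(0,1/16)$, the following holds with some $\e_*\equiv\e_*(\Lambda,\varpi,\theta,\Omega)>0$. Let $u$ be a flow for $F$, let $(y_0,r,A)$ be admissible, let $F$ be $(\Lambda,\varpi)$-Legendre at $A$, and assume that $\E(y_0,r,A)\le\e_*$. Then there is an admissible triple $(y_0,\theta r,A')$ with
\[
|A'-A|\le c_*\E(y_0,r,A),\qquad\E(y_0,\theta r,A')\le c_*\theta^{1/6}\,\E(y_0,r,A).
\]
\end{lemma}

\begin{proof}
Fix $\Lambda,\varpi,\theta$. Suppose that the conclusion fails for a sequence of potentials $F^j$, flows $u_j$ with bounds $M_j$, and admissible triples $(y_j,r_j,A_j)$ whose excesses $\e_j$ tend to zero. Then $r_j\to0$. We may assume that the triples are all interior or all at the wall, and we use the wall frame in the latter case. In this proof $c$ depends only on $\Lambda$, and $j$ is large.

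\subsubsection*{Step 1: rescaling}
Move $y_j$ to the origin and put $U^j:=\Omega/r_j$. At the wall, $U^j$ coincides in $B_1$ with $\{x_2>b_j(x_1)\}$, where $b_j\to0$ in $C^3$, and we let $\Hh$ be the half-plane. In the interior case we let $\Hh=\R^2$ and $b_j=0$. On $U^j_1\times I_1$ define
\[
Z_j(x,t):=\frac{Du_j(r_jx,r_j^2t)-A_j}{\e_j},\qquad\Sigma_j(x,t):=\frac{S_j(r_jx,r_j^2t)-(F^j)'(A_j)}{\e_j}.
\]
Then $\Sigma_j\in\partial F_j(Z_j)$, where
\[
F_j(z):=\e_j^{-2}\big(F^j(A_j+\e_jz)-F^j(A_j)-\e_j\langle(F^j)'(A_j),z\rangle\big).
\]
By \eqref{leg} and integration along rays,
\begin{equation}\label{quad}
|\Sigma_j|\le\Lambda|Z_j|,\qquad(2\Lambda)^{-1}|z|^2\le F_j(z)\le\Lambda|z|^2.
\end{equation}
Along a subsequence $(F^j)''(A_j)\to\Aa$. Since the modulus $\varpi$ is fixed, $F_j'(z)\to\Aa z$ locally uniformly.

In the interior case let $q_j$ be a quadratic polynomial with $\D q_j=A_j$. At the wall let $q_j:=-(A_j)_{12}(x_2-b_j(x_1))_+^2$; as $A_j$ is a wall shear, $\D q_j=A_j+O(r_j|A_j|)$ in $U_1^j$. If $\Psi_j$ is the stream function of $u_j$, set
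\[
\psi_j(x,t):=\e_j^{-1}\big(r_j^{-2}\Psi_j(r_jx,r_j^2t)-q_j(x)\big)-a_j(t)-P_j(x).
\]
At the wall we take $P_j=0$, and we choose $a_j$ so that $\psi_j=0$ on $B_1\setminus U^j$. In the interior we choose $a_j$ so that $(\dot\psi_j)_{B_1}=0$, and then $P_j\in\K$ so that $\psi_j(\cdot,0)$ is orthogonal to $\K$ in $L^2(B_{3/4})$. The definition of the excess gives
\begin{equation}\label{norm}
\nr{Z_j}_{L^2L^2}+\nr{\dot\psi_j}_{L^3L^2}\le c,\qquad\nr{Z_j-\D\psi_j}_{L^\infty(U_1^j\times I_1)}\to0.
\end{equation}
At the wall we have used here that $\dot\psi_j$ vanishes on a fixed portion of $B_1$. The difference $Z_j-\D\psi_j$ does not depend on time. For almost every $t$ and all $\phi\in W_0^{2,2}(U_1^j)$,
\begin{equation}\label{resc}
\int\nabla\dot\psi_j\cdot\nabla\phi+\langle\Sigma_j,\D\phi\rangle\dx=\int g_j\cdot\nabla^\perp\phi\dx,
\end{equation}
where the rescaled forces satisfy $\nr{g_j}_{L^\infty L^2}\le cM_jr_j^{1/2}/\e_j\le cr_j^{1/4}$.

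\subsubsection*{Step 2: the limit problem}
Let $\eta$ be a cut-off function that equals one on $B_{3/4}\times I_{3/4}$ and vanishes near the parabolic boundary of $B_1\times I_1$. Since $\dot u_j\in L^2V_2$, we may take $\phi=\eta^2\dot\psi_j$ in \eqref{resc}. The chain rule for convex functions gives $\langle\Sigma_j,\D\dot\psi_j\rangle=\partial_tF_j(Z_j)$, so by Young's inequality
\[
\frac12\int\eta^2|\nabla\dot\psi_j|^2\dx+\frac{\mathrm d}{\mathrm dt}\int\eta^2F_j(Z_j)\dx\le c\int|\dot\psi_j|^2+|\Sigma_j|^2+F_j(Z_j)+|g_j|^2\dx,
\]
the integrals being taken over $U_1^j$. From \eqref{quad}, \eqref{norm} and Lemma \ref{korn} we infer that, on the cylinder of radius $3/4$,
\begin{equation}\label{cacc}
\nr{\nabla\dot\psi_j}_{L^2L^2}+\nr{\Sigma_j}_{L^\infty L^2}+\nr{\psi_j}_{L^\infty W^{2,2}}\le c.
\end{equation}
In the interior case, the projection of $\psi_j$ on $\K$ is bounded because it vanishes at $t=0$ and its time derivative is controlled by \eqref{norm}.

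By the Aubin--Lions lemma, a subsequence of $\psi_j$ converges to some $\psi$ strongly in $L^2W^{1,2}$ and weakly$^*$ in $L^\infty W^{2,2}$. The limit vanishes outside $\Hh$. For each $K>0$, the difference $\Sigma_j-\Aa Z_j$ tends to zero uniformly on $\{|Z_j|\le K\}$, while its $L^1$-norm on the complement is at most $c/K$. Hence $\psi$ solves \eqref{lin}, and Lemma \ref{linear} applies with $N\le c$.

Put $Z:=\D\psi$ on $\overline{\Hh_{1/2}\times I_{1/2}}$, and $A_j':=A_j+\e_jZ(0,0)$. At the wall $\nabla\psi=0$ on $\{x_2=0\}$, so $Z_{11}(0,0)=0$. Thus $(y_j,\theta r_j,A_j')$ is admissible, and $|A_j'-A_j|\le c\e_j$.

\subsubsection*{Step 3: strong convergence of strain rate and stress}
In $\Hh_{1/2}\times I_{1/2}$ we have $\nabla^\perp\dot\psi-\dv(\Aa Z)+\nabla\pi=0$ for some $\pi$, each term being in $L^3L^{12}$. Let $\hat\psi_j$, $\hat Z_j$, $\hat\pi_j$ be the compositions of $\psi$, $Z$, $\pi$ with $(x,t)\mapsto(x_1,x_2-b_j(x_1),t)$. Since $b_j\to0$ in $C^2$, on $U^j_{1/3}\times I_{1/3}$ we have
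\[
\nr{\D\hat\psi_j-\hat Z_j}_{L^\infty}\to0,\qquad\nr{\nabla^\perp\partial_t\hat\psi_j-\dv(\Aa\hat Z_j)+\nabla\hat\pi_j}_{L^3L^2}\to0.
\]
The function $e_j:=\psi_j-\hat\psi_j$ vanishes outside $U^j$ and tends to zero in $L^2W^{1,2}$. For $\phi\in W_0^{2,2}(U^j_{1/3})$ it satisfies
\begin{equation}\label{diff}
\int\nabla\dot e_j\cdot\nabla\phi+\langle\Sigma_j-\Aa\hat Z_j,\D\phi\rangle\dx=\int\tilde g_j\cdot\nabla^\perp\phi\dx,\qquad\nr{\tilde g_j}_{L^3L^2}\to0.
\end{equation}
Take $\phi=\zeta e_j$, where $\zeta\in C_c^\infty(B_{1/3})$ is nonnegative and equals one on $B_{1/4}$, and integrate over $I_{1/4}$. By \eqref{cacc}, every term without second derivatives of $e_j$ tends to zero. Moreover, $\D e_j-(Z_j-\hat Z_j)$ and $F_j'(\hat Z_j)-\Aa\hat Z_j$ tend to zero uniformly, the latter because $\hat Z_j$ is bounded. Therefore
\[
\int_{I_{1/4}}\int_{U^j}\zeta\,\langle\Sigma_j-F_j'(\hat Z_j),Z_j-\hat Z_j\rangle\dx\dt\to0.
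\]
We apply \eqref{leg} with $z_0=A_j+\e_j\hat Z_j$. Its two halves give
\begin{equation}\label{strong}
\nr{Z_j-\hat Z_j}_{L^2L^2}+\nr{\Sigma_j-\Aa\hat Z_j}_{L^2L^2}\to0\qquad\text{on }U^j_{1/4}\times I_{1/4}.
\end{equation}
As $Z$ is $1/6$-H\"older continuous, it follows that
\begin{equation}\label{d1}
\limsup_{j\to\infty}\theta^{-2}\nr{Z_j-Z(0,0)}_{L^2(U^j_\theta\times I_\theta)}\le c\theta^{1/6}.
\end{equation}

\subsubsection*{Step 4: the time derivative}
Let $s_j(t):=\nr{(\Sigma_j-\Aa\hat Z_j)(t)}_{L^2(U^j_{1/4})}$. By \eqref{cacc} and \eqref{strong}, $s_j$ is bounded in $L^\infty(I_{1/4})$ and tends to zero in $L^2(I_{1/4})$. Hence it tends to zero in $L^6(I_{1/4})$. Since $\nabla\dot e_j$ is bounded in $L^2L^2$ and $\frac1{12}+\frac14=\frac13$, H\"older's inequality yields
\[
\nr{\tilde g_j}_{L^2(U^j_{1/4})}+s_j+s_j^{1/2}\nr{\nabla\dot e_j}_{L^2(B_{1/4})}^{1/2}\to0\qquad\text{in }L^3(I_{1/4}).
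\]
For almost every $t$ we apply Lemma \ref{press}, scaled to $B_{1/4}$, to equation \eqref{diff} with $w=\dot e_j(t)$. As $\nr{\dot e_j}_{L^3L^2}\le c$, we find
\[
\limsup_{j\to\infty}\nr{\dot e_j-(\dot e_j)_{B_\theta}}_{L^3(I_\theta;L^2(B_\theta))}\le c\theta^2.
\]
By the inequalities of Poincar\'e and H\"older, the same norm with $\hat\psi_j$ in place of $e_j$ is at most $c\theta^{11/6}\nr{\nabla\dot\psi}_{L^3L^{12}}\le c\theta^{11/6}$. Thus
\begin{equation}\label{d2}
\limsup_{j\to\infty}\theta^{-5/3}\nr{\dot\psi_j-(\dot\psi_j)_{B_\theta}}_{L^3(I_\theta;L^2(B_\theta))}\le c\theta^{1/6}.
\end{equation}
Finally, $(\theta r_j)^{1/4}(M_j+|A_j'|)\le c\theta^{1/4}\e_j$. Together with \eqref{d1} and \eqref{d2}, this gives $\E(y_j,\theta r_j,A_j')\le c\theta^{1/6}\e_j$ for large $j$. We reach a contradiction by taking $c_*$ larger than the constants $c$ above.
\end{proof}

\begin{proposition}\label{epsreg}
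There are $\e_0>0$ and $c$, depending only on $(\Lambda,\varpi,\Omega)$, with the following property. Let $u$ be a flow for $F$, let $x_0\in\overline\Omega$, and let $F$ be $(\Lambda,\varpi)$-Legendre at $A\in\Sy$. If $\E_0:=\E(y_0,r,A)\le\e_0$, then $Du$ is $1/7$-H\"older continuous on $\overline{Q_{r/8}(y_0)}$, and $|Du-A|\le c\E_0$ there.
\end{proposition}

\begin{proof}
The function $F$ is $(2\Lambda,\varpi)$-Legendre at all matrices within distance $1/(2\Lambda)$ of $A$. Fix $\theta$ with $c_*(2\Lambda)\theta^{1/6}\le\theta^{1/7}$. Suppose that $(y,\rho_0,A_0)$ is admissible and that $|A_0-A|+\E(y,\rho_0,A_0)\le c\E_0$. If $\e_0$ is small, Lemma \ref{decay} can be iterated indefinitely, because the excess decreases geometrically and the matrices move by at most $c\E_0$ in total. By \eqref{incl}, for each $\rho\le\rho_0$ we obtain a matrix $A_\rho$ with
\begin{equation}\label{iter}
|A_\rho-A|\le c\E_0,\qquad\E(y,\rho,A_\rho)\le c(\rho/\rho_0)^{1/7}\E(y,\rho_0,A_0).
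\end{equation}

Let $y=(x,t)\in\overline{Q_{r/8}(y_0)}$ and $d:=\dist(x,\partial\Omega)$. If $d\ge r/8$, we apply \eqref{iter} to $(y,r/8,A)$. Otherwise, let $\bar x$ be a nearest boundary point and put $\bar y:=(\bar x,t)$. We check that $A$ is close to a wall shear at $\bar x$. In the wall frame, since $Du=\D\psi$ on all of $\R^2$,
\[
\int_\Omega2(Du)_{12}\,\partial_{12}\chi+(Du)_{11}(\partial_{11}\chi-\partial_{22}\chi)\dx=0\qquad\text{for all }\chi\in C_c^\infty(\R^2).
\]
Take $\chi=\chi_0(\cdot/r)$, where $\chi_0\in C_c^\infty(B_{1/2})$ is fixed and $\int_{\{x_2>0\}}\partial_{22}\chi_0\dx=1$, and average over $I_{r/2}(t)$. Replacing $Du$ by $A$ causes an error of at most $c\E_0$. Replacing $\Omega$ by $\{x_2>0\}$ then causes an error of at most $cr|A|\le c\E_0$. The resulting integral equals $-A_{11}$, so there is a wall shear $\bar A$ with $|\bar A-A|\le c\E_0$.

We may therefore apply \eqref{iter} to $(\bar y,r/2,\bar A)$. For $d\le\rho\le r/8$ we have $B_\rho(x)\subset B_{2\rho}(\bar x)$, so \eqref{incl} transfers the estimate to $y$. If $d>0$, we continue by applying \eqref{iter} at $y$ with $\rho_0=d$.

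In all cases, for every $y\in\overline{Q_{r/8}(y_0)}$ and $\rho\le r/8$ there is a matrix $A_{y,\rho}$ such that
\[
|A_{y,\rho}-A|\le c\E_0,\qquad\rho^{-2}\nr{Du-A_{y,\rho}}_{L^2(Q_\rho(y))}\le c(\rho/r)^{1/7}\E_0.
\]
Both assertions follow from Campanato's criterion.
\end{proof}

\section{Continuity of the strain rate}\label{main}

From now on $F$ is given by \eqref{pot}, and \eqref{assg}--\eqref{data} are in force.

\subsection{Approximation scheme}\label{as}
For $k\in\mathbb N$ let $\varrho_k$ be a standard mollifier of radius $1/k$, and put
\[
F_k(z):=G_k(z)+\tau(k^{-2}+|z|^2)^{1/2}.
\]
Consider the problem
\begin{equation}\label{app}
\dot u_k-\dv F_k'(Du_k)+\nabla\pi_k=g_k:=f-\big((\varrho_k*u_k)\cdot\nabla\big)u_k,\qquad\dv u_k=0,
\end{equation}
with the initial and boundary conditions of \eqref{pde}.

\begin{lemma}\label{energy}
Problem \eqref{app} has a solution $u_k\in C([0,T];H)\cap L^2(0,T;V_2)$ such that, with $c$ independent of $k$,
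\begin{align}
&\sup_{0<t<T}\nr{u_k}_{L^2}^2+\int_0^T\!\!\int_\Omega\langle F_k'(Du_k),Du_k\rangle\dx\dt\le c,\label{en1}\\
&\operatorname*{ess\,sup}_{0<t<T}\big(t^2\nr{\dot u_k}_{L^2}^2+t\nr{\nabla u_k}_{L^2}^2\big)+\int_0^Tt^2\nr{\nabla\dot u_k}_{L^2}^2\dt\le c.\label{en2}
\end{align}
Moreover, $Du_k$ is continuous on $\overline\Omega\times(0,T]$.
\end{lemma}

\begin{proof}
Let $v$ be a Galerkin approximation. Testing with $v$ gives \eqref{en1}. Since $F_k''\ge c^{-1}$, it follows that $\nabla v$ is bounded in $L^2L^2$, $v$ in $L^4L^4$, and $F_k(Dv)$ in $L^1L^1$. Put
\[
X:=\sup_tt^2\nr{\dot v}_{L^2}^2+\int_0^Tt^2\nr{\nabla\dot v}_{L^2}^2\dt.
\]
Testing with $t\dot v$, and integrating the convective term by parts, we get
\[
\int_0^Tt\nr{\dot v}_{L^2}^2\dt\le c+c\int_0^Tt\nr{v}_{L^4}^2\nr{\nabla\dot v}_{L^2}\dt\le c+cX^{1/2}.
\]
Next we differentiate the equation in time and test with $t^2\dot v$. The convective contribution is at most $t^2\nr{\nabla v}_{L^2}\nr{\dot v}_{L^4}^2$, so the inequalities of Korn and Ladyzhenskaya give
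\[
\frac{\mathrm d}{\mathrm dt}\big(t^2\nr{\dot v}_{L^2}^2\big)+c^{-1}t^2\nr{\nabla\dot v}_{L^2}^2\le2t\nr{\dot v}_{L^2}^2+c\nr{\nabla v}_{L^2}^2\,t^2\nr{\dot v}_{L^2}^2+c\nr{\dot f}_{L^2}^2.
\]
Gronwall's lemma yields $X\le c+cX^{1/2}$, that is, $X\le c$. Testing with $v$ at a fixed time gives $\nr{\nabla v}_{L^2}^2\le c(1+\nr{\dot v}_{L^2})$, which completes \eqref{en2}. Compactness and Minty's argument produce $u_k$ in the usual way, cf. \cite{Li}.

Now fix $k$ and $\delta>0$. Since $\varrho_k*u_k$ is bounded, $g_k-\dot u_k\in L^\infty(\delta,T;L^2)$, and Proposition \ref{h2} gives $u_k\in L^\infty(\delta,T;W^{2,2})$. Hence $g_k\in L^\infty(\delta,T;L^4)$, and $u_k$ is a flow for $F_k$ on $(\delta,T)$. As $u_k$ is continuous on $[\delta,T]$ with values in $V_2$, we have $Du_k(t_0)\in W^{1,2}(\Omega)$ for every $t_0\in(\delta,T]$.

Given $x_0\in\overline\Omega$, let $A_r:=(Du_k(t_0))_{\Omega_r(x_0)}$ and
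\begin{equation}\label{shift}
y_r:=\big(x_0,\min\{T,t_0+r^2/128\}\big).
\end{equation}
Then $\overline{Q_{r/8}(y_r)}$ is a relative neighborhood of $(x_0,t_0)$ in $\overline\Omega\times(0,T]$. As $r\to0$, Poincar\'e's inequality gives $r^{-1}\nr{Du_k(t_0)-A_r}_{L^2(\Omega_r)}\to0$. Also $r^{1/4}|A_r|\to0$, because $Du_k(t_0)\in L^m$ for all $m<\infty$. Thus $\E(y_r,r,A_r)\to0$ by \eqref{slice}. Since $F_k''$ is uniformly continuous and lies between two positive constants, $F_k$ is Legendre at every matrix, with parameters independent of the matrix. Proposition \ref{epsreg} shows that $Du_k$ is continuous near $(x_0,t_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}: boundedness}\label{bdd}
Fix $\delta\in(0,T)$. We claim that
\begin{equation}\label{bound}
\sup_k\ \max_{\overline\Omega\times[\delta,T]}(t-\delta)|Du_k|<\infty.
\end{equation}
Suppose that along a subsequence the maxima diverge. Let them be attained at $(x_k,t_k)$, and put
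\[
\lambda:=|Du_k(x_k,t_k)|,\qquad\sigma:=\frac{t_k-\delta}2,\qquad m:=\min\{k,2\lambda\},\qquad\omega:=(1+m)^{p-2},
\]
omitting the index $k$. Then $\lambda\sigma\to\infty$, $\lambda\to\infty$ and $\omega\ge1$. On $\Omega\times(t_k-\sigma,t_k)$ we have $|Du_k|\le2\lambda$, and hence $G_k'(Du_k)=G_m'(Du_k)$ by \eqref{trunc}. In the same time interval, \eqref{en2} and Korn's inequality give
\[
\nr{g_k}_{L^4}\le c+\nr{u_k}_{L^8}\nr{\nabla u_k}_{L^8}\le c\lambda.
\]
Define, for $t\in(-\omega\sigma,0)$,
\[
\tilde u_k(x,t):=\frac{u_k(x,t_k+t/\omega)}\lambda,\qquad\tilde F_k(z):=\frac{G_m(\lambda z)}{\omega\lambda^2}+\frac\tau{\omega\lambda}\big((k\lambda)^{-2}+|z|^2\big)^{1/2}.
\]
This change of variables divides the time derivative, the stress and the force by $\omega\lambda$. Thus $\tilde u_k$ is a flow for $\tilde F_k$, with a bound $M$ independent of $k$. Moreover, by \eqref{en2},
\begin{equation}\label{tilde}
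|D\tilde u_k|\le2,\qquad\nr{D\tilde u_k}_{L^\infty L^2}+\nr{\nabla\partial_t\tilde u_k}_{L^2L^2}\le c/\lambda.
\end{equation}

By \eqref{trunc} and $m\le2\lambda$, the Hessian of the first term of $\tilde F_k$ lies between $c^{-1}\min\{1,|z|\}^{p-2}$ and $c$, and the third derivatives of this term are uniformly bounded on $\{|z|\ge1/4\}$. The second term tends to zero locally uniformly. This has two consequences. First, a subsequence of $\tilde F_k$ converges locally uniformly to a strictly convex function with Lipschitz gradient, which is half Legendre by \eqref{dualin}. Second, by Lemma \ref{lleg}, $\tilde F_k$ is $(\Lambda,\varpi)$-Legendre at every matrix of norm $1/2$, with $(\Lambda,\varpi)$ independent of $k$.

Let $y_k:=(x_k,0)$ and $A_k(r):=(D\tilde u_k)_{Q_r(y_k)}$ for $0<r\le\lambda^{-1/2}$. These averages are well defined for large $k$, since $\lambda^{-1}\le\omega\sigma$. By the continuity in Lemma \ref{energy}, $|A_k(r)|\to1$ as $r\to0$. By \eqref{tilde}, $|A_k(\lambda^{-1/2})|\le c\lambda^{-1/2}$. Hence there is $r_k\in(0,\lambda^{-1/2})$ with $|A_k(r_k)|=1/2$. Proposition \ref{flat} gives $\E(y_k,r_k,A_k(r_k))\to0$, and then Proposition \ref{epsreg} gives
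\[
\tfrac12\le|D\tilde u_k(y_k)-A_k(r_k)|\le c\,\E(y_k,r_k,A_k(r_k))\to0.
\]
This contradiction proves \eqref{bound}.

We now let $k\to\infty$. By \eqref{en2} and \eqref{bound}, there is a subsequence such that, for every $\delta>0$, $u_k\to u$ in $C([\delta,T];H)$, while $Du_k$ and $S_k:=F_k'(Du_k)$ converge weakly$^*$ in $L^\infty(\Omega\times(\delta,T))$ to $Du$ and to some $S$. The pair $(u,S)$ satisfies the momentum equation. Testing \eqref{app} with $u_k-u$ gives $\int_\delta^T\!\int_\Omega\langle S_k,Du_k-Du\rangle\dx\dt\to0$. By Lemma \ref{closure}, $Du_k\to Du$ in measure and $S\in\partial F(Du)$.

Fatou's lemma and \eqref{en1} give $u\in L^\infty(0,T;H)\cap L^p(0,T;V_p)$. From \eqref{trunc} we have $|S_k|^{p'}\le c+c\langle S_k,Du_k\rangle$. Hence $S_k$ is bounded in $L^{p'}(\Omega\times(0,T))$, and $\dot u_k$ is bounded in $L^{p'}(0,T;V_p^*)$. It follows that $u\in C([0,T];H)$ and $u(0)=u_0$, so $u$ is a weak solution. It is the only one. Indeed, by the strong convexity of $F$ and Ladyzhenskaya's inequality, its difference $v$ from any other weak solution satisfies $\frac{\mathrm d}{\mathrm dt}\nr{v}_{L^2}^2\le c\nr{\nabla u}_{L^2}^2\nr{v}_{L^2}^2$.

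We have shown that, for every $\delta>0$, the weak solution satisfies
\begin{equation}\label{sofar}
Du\in L^\infty(\Omega\times(\delta,T)),\qquad\dot u\in L^\infty(\delta,T;H)\cap L^2(\delta,T;V_2).
\end{equation}

\subsection{Proof of Theorem \ref{t1}: continuity}\label{cont}
Fix $\delta\in(0,T/2)$ and $m>1+\nr{Du}_{L^\infty(\Omega\times(\delta,T))}$. By \eqref{sofar} and Korn's inequality, $u$ is a flow on $(\delta,T)$ for $\hat F(z):=G_m(z)+\tau|z|$, with force $g=f-(u\cdot\nabla)u$. This potential is half Legendre by \eqref{primal}. For $y\in\overline\Omega\times[2\delta,T]$ and small $r$, put $A(y,r):=(Du)_{Q_r(y)}$. This is a continuous function of $(y,r)$.

The integrals of $|\nabla\dot u|^2$ over the slabs $\Omega\times I_r(t)$ tend to zero with $r$, uniformly for $t\in[2\delta,T]$. Proposition \ref{flat} therefore gives
\begin{equation}\label{vmo}
\lim_{r\to0}\ \sup_{y\in\overline\Omega\times[2\delta,T]}\E(y,r,A(y,r))=0.
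\end{equation}
Let $\kappa>0$. By Lemma \ref{lleg}, Proposition \ref{epsreg} and \eqref{vmo}, there is $r_\kappa>0$ such that, for all $y$ and all $0<\rho\le r\le r_\kappa$,
\begin{equation}\label{stop}
|A(y,r)|\ge\kappa\quad\Longrightarrow\quad|A(y,\rho)-A(y,r)|\le\kappa.
\end{equation}
For $\rho\le r/8$ this follows from the pointwise bound in Proposition \ref{epsreg}, and for $\rho>r/8$ from the definition of the excess. We deduce that
\begin{equation}\label{cauchy}
|A(y,\rho)-A(y,r_\kappa)|\le3\kappa\qquad\text{for all }y\text{ and all }\rho\le r_\kappa.
\end{equation}
Indeed, if $|A(y,r_\kappa)|\ge\kappa$, this is contained in \eqref{stop}. If $|A(y,r_\kappa)|<\kappa$, then either $|A(y,\rho)|<\kappa$, or $|A(y,r)|=\kappa$ for some $r\in[\rho,r_\kappa)$. In the last case $|A(y,\rho)|\le2\kappa$ by \eqref{stop}.

Since $\kappa$ is arbitrary, \eqref{cauchy} shows that the continuous functions $A(\cdot,r)$ converge uniformly as $r\to0$. Their limit is $Du$ almost everywhere. Hence $Du$ is continuous on $\overline\Omega\times[2\delta,T]$, and $\delta$ is arbitrary.

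Finally, let $Du(x_0,t_0)\ne0$ with $t_0>2\delta$, and take $y_r$ as in \eqref{shift}. Then $A(y_r,r)\to Du(x_0,t_0)$. By \eqref{vmo}, Lemma \ref{lleg} and Proposition \ref{epsreg}, $Du$ is H\"older continuous in a relative neighborhood of $(x_0,t_0)$, and so is $S=F'(Du)$. To recover the full gradient we use Korn's inequality in the form
\[
\nr{\nabla u-(\nabla u)_{\Omega_\rho}}_{L^2(\Omega_\rho)}\le c\nr{Du-(Du)_{\Omega_\rho}}_{L^2(\Omega_\rho)}.
\]
The constant is uniform for small $\rho$, because each $\Omega_\rho(x)$ is star-shaped with respect to a ball of comparable radius. Thus $\nabla u$ is H\"older continuous in $x$ near $x_0$, uniformly for $t$ near $t_0$. By \eqref{sofar}, its averages over $\Omega_\rho$ at two times $t,t'$ differ by at most $c|t-t'|^{1/2}/\rho$. The choice $\rho=|t-t'|^{1/4}$ gives H\"older continuity in time, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{t2}}
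If $\tau=0$, the potential $\hat F=G_m$ of Section \ref{cont} is Legendre at every matrix, with fixed parameters, by \eqref{trunc}. The last part of that section then applies at every point of $\overline\Omega\times(0,T]$, whether or not $Du$ vanishes there. A finite covering of $\overline\Omega\times[\delta,T]$ gives the result. \qed

\subsection{Proof of Corollary \ref{cor}}
A steady solution is a weak solution of \eqref{pde} with $u_0=u$, and a time independent force in $L^4(\Omega)$ satisfies \eqref{data}. The claim follows from Theorem \ref{t1}. \qed

\end{document}
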